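# The Mackey problem for separable and for metrizable abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which separable locally quasi-convex abelian groups have a Mackey topology, and we identify that topology. We also determine which metrizable locally quasi-convex groups are Mackey groups. Both results rest on a uniform boundedness principle: outside an explicit torsion case, the Mackey property forces compact sets of characters to be equicontinuous. It follows that the only Mackey topology on $\mathbb Z$ is the discrete one, that $\mathbb Q$ and $\mathbb Z$ with its $p$-adic topology have no Mackey topology, and that a product of two Mackey groups need not have one.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\|t\|$ be the distance from $t$ to $0$, and put $\mathbb T_+=\{t:\|t\|\le 1/4\}$. Throughout, $G$ is a Hausdorff locally quasi-convex (lqc) abelian group. We give $X=\operatorname{Hom}(G,\mathbb T)$ the compact topology of pointwise convergence. The subgroup of continuous characters, with the induced topology, is denoted by $H$.

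A group topology on $G$ is *compatible* if its group of continuous characters is $H$. The finest compatible lqc topology, if there is one, is the *Mackey topology*. If it is the given topology, $G$ is a *Mackey group*. The group $G$ is *g-barrelled* if every compact subset of $H$ is equicontinuous.

The Mackey problem of Chasco, Martín-Peinador and Tarieladze [CMT] asks what remains of the Mackey–Arens theorem for groups. It is the motivation that Dikranjan and Lukács [DL] give for studying compact quasi-convex sets. See [AD] for a survey.

### Previous results

* Every g-barrelled lqc group is Mackey. This covers complete metrizable groups and separable Baire groups [CMT]. The converse fails for groups of finite exponent [BTV].
* Metrizable groups need not be Mackey [DMT]. Examples include $\mathbb Z$ with the $p$-adic topology [AB] and $\mathbb Q$ (de la Barrera; see [ABDM]). All metrizable lqc topologies on a group are Mackey if and only if the group has finite exponent [ABDM].
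* Außenhofer [Au] and Gabriyelyan [G1] showed that the free abelian topological group over a convergent sequence has no Mackey topology. Gabriyelyan extended this to all non-discrete zero-dimensional metrizable spaces [G2].
* The space $C_p(Z)$ is a Mackey group if and only if it is barrelled [G3]. General criteria for the Mackey property, for products and for locally convex spaces are given in [G4]. They are expressed through the families of sets of characters that define compatible topologies.

As far as I know, it was open whether every metrizable lqc group has a Mackey topology, whether $\mathbb Z$ carries a non-discrete Mackey topology, and whether a product of two Mackey groups is Mackey.

### New results

For $K\subseteq X$ write $mK=\{m\chi:\chi\in K\}$ and $p_K(g)=\sup_{\chi\in K}\|\chi(g)\|$. The quasi-convex hull of $K$ in $X$ is
$$Q(K)=\{\varphi\in X:\ \varphi(g)\in\mathbb T_+\text{ whenever }p_K(g)\le 1/4\}.$$
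Consider two conditions.

**(Q)** $Q(K)\subseteq H$ for every compact $K\subseteq H$.

**(F)** For every compact $K\subseteq H$ there is $m\ge1$ such that $mK$ is finite.

**Theorem A.** *Suppose that $G$ is separable, or more generally that all compact subsets of $H$ are metrizable. Then $G$ has a Mackey topology if and only if (Q) or (F) holds. Under (Q) it is the topology of uniform convergence on all compact subsets of $H$. Under (F) it is the topology of uniform convergence on the finite subsets and the compact subgroups of $H$.*

In particular, a separable group that fails (F) is Mackey if and only if it is g-barrelled.

**Theorem B.** *A metrizable lqc group, separable or not, is Mackey if and only if it is g-barrelled or satisfies (F).*

The sufficiency statements are easy; the new content is necessity. Call $(\delta_n)$ an *unbounded null sequence* if $\delta_n\to0$ and $n!\,\delta_n\ne0$ for all $n$. The main step toward Theorem A holds for all lqc groups.

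**Theorem C.** *If $G$ is a Mackey group and $H$ contains an unbounded null sequence, then every metrizable compact subset of $H$ is equicontinuous.*

**Corollary D.**

1. *A countable lqc group has a Mackey topology if and only if it has finite exponent or $H=X$. A countable Mackey group of infinite exponent is discrete. A countable non-discrete metrizable lqc group of infinite exponent has no Mackey topology.*
2. *There are two countable metrizable Mackey groups whose product has no Mackey topology. A group with an open Mackey subgroup need not have a Mackey topology.*
3. *A separable real locally convex space $E$ has a Mackey group topology if and only if every weak\* compact subset of $E'$ lies in an absolutely convex weak\* compact set. That topology is then the Mackey–Arens topology.*
4. *A metrizable real locally convex space has a Mackey group topology if and only if it is barrelled.*

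The second assertion of (2) answers a question in [ABDM, §3]. An example in §7 shows that Theorems A and B both fail if separability and metrizability are dropped. I do not determine which non-separable metrizable groups have a Mackey topology different from the given one.

The method is to write the points of a compact set as differences of points from two sets that behave like Kronecker sets. Each of the two sets defines a compatible topology, although their union need not. The model for such topologies is $c_0(\mathbb T)$, as used in [DMT, Au, G1]. Obtaining Kronecker sets by perturbation is an idea of Kaufman [Kau].

## 2. Preliminaries

We use the following standard facts; see [Ba, CMT].

* If $t,2t,\dots,nt\in\mathbb T_+$, then $\|t\|\le1/(4n)$. Hence a character that maps a neighbourhood of $0$ into $\mathbb T_+$ is continuous.
* A set $A\subseteq H$ is equicontinuous if and only if $p_A$ is continuous. Such sets have compact closure in $H$, and they are stable under closures, finite unions, sums and differences.
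* Any family of seminorms $p_A$ generates an lqc topology. Every lqc topology is generated by the $p_A$ with $A$ equicontinuous.

An equicontinuous set $L$ with $mL=\{0\}$ vanishes on the neighbourhood $\{p_L<1/m\}$. Taking annihilators gives:

**(2.1)** *Such a set $L$ vanishes on an open subgroup of $G$ and lies in a compact subgroup of $H$.*

Call $A\subseteq H$ *admissible* if every $p_A$-continuous character belongs to $H$.

**Lemma 1.** *If $A$ is admissible, the topology generated by $p_A$ and the $p_F$, with $F\subseteq H$ finite, is compatible. Hence in a Mackey group every admissible set is equicontinuous.*

*Proof.* A character $\varphi$ that is continuous for this topology is $p_{A\cup F}$-continuous for some finite $F$. The set
$$\Gamma=\bigcap_{\varepsilon>0}\overline{\{((\chi(g))_{\chi\in F},\varphi(g)):p_A(g)<\varepsilon\}}$$
is a closed subgroup of $\mathbb T^F\times\mathbb T$ that meets $\{0\}\times\mathbb T$ trivially. So some character $(s,t)\mapsto t-\sum n_\chi s_\chi$ vanishes on $\Gamma$. By compactness, $\varphi-\sum n_\chi\chi$ is $p_A$-continuous. Thus $\varphi\in H$. ∎

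For a ring $\mathcal R$ of subsets of a set $S$, an *$\mathcal R$-step function* is a finite sum $\sum t_i1_{B_i}$ with $t_i\in\mathbb T$ and $B_i\in\mathcal R$. Distances between functions are uniform distances. The next proof combines averaging of approximate homomorphisms, as in [Kaz], with the familiar description of characters of groups of $\mathbb T$-valued functions (compare [Va]).

**Lemma 2.** *Let $(\chi_s)_{s\in S}$ lie in a compact subset of $H$, and put $\tilde g(s)=\chi_s(g)$. Suppose that for every $\varepsilon>0$ there are a ring $\mathcal R$ on $S$ and a neighbourhood $U$ of $0$ in $G$ such that*

*(a) every $\mathcal R$-step function is within $\varepsilon$ of $\tilde g$ for some $g\in G$;*

*(b) for every $g\in U$, the function $\tilde g$ is within $\varepsilon$ of some $\mathcal R$-step function.*

*Then $A=\{\chi_s:s\in S\}$ is admissible.*

*Proof.* Let $\varphi$ be $p_A$-continuous. Choose $r>0$ such that $p_A(g)\le2r$ implies $\|\varphi(g)\|\le1/16$. Apply the hypothesis with $\varepsilon=r/2$. For each step function $u$ choose $g_u$ as in (a), and put $\psi(u)=\varphi(g_u)$.

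Since $p_A(g_u+g_v-g_{u+v})\le3\varepsilon$, the element $\psi(u)+\psi(v)-\psi(u+v)$ has a real representative $c(u,v)$ with $|c(u,v)|\le1/16$. The identity
$$c(u,v)+c(u+v,w)=c(v,w)+c(u,v+w)$$
holds modulo $1$, hence in $\mathbb R$. Apply an invariant mean in $w$, and write $\gamma(u)$ for the mean of $c(u,\cdot)$. Then $c(u,v)=\gamma(u)+\gamma(v)-\gamma(u+v)$. So $\theta=\psi-\gamma$ is a homomorphism within $1/16$ of $\psi$. In particular $\|\theta(u)\|\le1/8$ whenever $u$ is within $r$ of $0$.

It follows that $\theta(t1_B)=\nu(B)t$ for a finitely additive function $\nu:\mathcal R\to\mathbb Z$. For disjoint sets $B_i$, testing on $\sum\pm t1_{B_i}$ with $0\le t\le r$ gives $\sum|\nu(B_i)|\le1/(4r)$.

Choose disjoint $B_1,\dots,B_q$ with all $\nu(B_i)\neq0$ and $q$ maximal. Then $\nu$ vanishes on sets disjoint from $\bigcup B_i$. On subsets of $B_i$ it takes only the values $0$ and $\nu(B_i)$. Hence there are ultrafilters $\mathcal U_i$ on $S$ with $\theta(u)=\sum\nu(B_i)\lim_{\mathcal U_i}u$. Put
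$$\chi=\sum_i\nu(B_i)\lim_{\mathcal U_i}\chi_s\in H.$$

Let $g\in U$ and take $u$ as in (b). Then $p_A(g-g_u)\le r$, so $\|\varphi(g)-\theta(u)\|\le1/8$. Also $\|\theta(u)-\chi(g)\|\le\varepsilon/(4r)=1/8$. Thus $\varphi-\chi$ maps $U$ into $\mathbb T_+$, and $\varphi\in H$. ∎

**Lemma 3.** *Let $G'\le G$, let $F\subseteq X$ be finite, and let $\eta>0$. There is a finite $E\subseteq G'$ with the following property. If $d\in X$ satisfies $\|d(e)\|\le\eta$ for all $e\in E$, then for every $h\in G'$ there is $g\in G'$ with $p_F(g)\le\eta$ and $\|d(g)-d(h)\|\le\eta$.*

*Proof.* Since $\mathbb T^F$ is totally bounded, $G'=E+\{g\in G':p_F(g)\le\eta\}$ for some finite $E\subseteq G'$. Write $h=e+g$. ∎

## 3. Sequences

A subset of $\mathbb T$ is *$\eta$-dense* if every point of $\mathbb T$ is within $\eta$ of one of its elements.

**Proposition 4.** *Let $G$ be Mackey and $G_0\le G$. Let $(\chi_n)$ and $(\delta_n)$ be sequences with compact closures in $H$ whose sets of cluster points are equicontinuous. Suppose that both tend to $0$ pointwise on $G_0$, and that $n!\,\delta_n|_{G_0}\ne0$ for all $n$. Then $\{\chi_n:n\ge1\}$ is equicontinuous.*

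*In particular, under the hypotheses of Theorem C, every null sequence in $H$ is equicontinuous.*

*Proof.* The group $\delta_n(G_0)$ has more than $n$ elements, so it contains a finite $1/n$-dense set. By Lemma 3 we can recursively choose a subsequence $(d_n)$ of $(\delta_n)$ and finite sets $E_n\subseteq G_0$ such that $d_n(E_n)$ is $2^{-n}$-dense and
$$\|\chi_j(g)\|\le2^{-n}\ \ (j\le n),\qquad \|d_j(g)\|\le2^{-n}\ \ (j<n)\qquad\text{for }g\in E_n.\tag{3.1}$$
Next choose $0=b_0<b_1<\cdots$ such that, for $n>b_{i+1}$, both $\chi_n$ and $d_n$ have norm at most $2^{-b_i}$ on every sum of at most $b_i$ elements of $E_1\cup\dots\cup E_{b_i}$.

Let $S$ be the union of the integer intervals $(b_{i-1},b_i]$ with $i$ of one fixed parity. Fix $\iota\in\{0,1\}$ and put $\xi_n=\iota\chi_n+d_n$. We apply Lemma 2 to $(\xi_n)_{n\in S}$. Given $\varepsilon$, take $q$ with $2^{1-q}\le\varepsilon$. Let $\mathcal R$ consist of the finite subsets of $S\cap(q,\infty)$.

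For (a), let $u$ be supported in $S\cap(q,b_i]$, where $i$ has the chosen parity and $b_i>q$. For $n\in S\cap(q,b_i]$, in increasing order, choose $g_n\in E_n$ with $d_n(g_n)$ within $2^{-n}$ of $u(n)-\xi_n(\sum_{j<n}g_j)$. Put $g=\sum g_n$. There are three ranges of $n\in S$.

* If $q<n\le b_i$, then (3.1) gives $\|\xi_n(g)-u(n)\|\le4\cdot2^{-n}\le\varepsilon$.
* If $n\le q$, then (3.1) gives $\|\xi_n(g)\|\le2\sum_{j>q}2^{-j}\le\varepsilon$.
* If $n>b_i$, then $n>b_{i+1}$, so $\|\xi_n(g)\|\le2^{1-b_i}\le\varepsilon$.

For (b), let $L$ and $L'$ be the two sets of cluster points. Then $\limsup\|\xi_n(g)\|\le p_L(g)+p_{L'}(g)$. So we may take
$$U=\{g:\ p_L(g)+p_{L'}(g)<\varepsilon,\ \ \|\xi_n(g)\|<\varepsilon\text{ for }n\le q\}.$$

By Lemmas 1 and 2, the four sets obtained from the two parities and the two values of $\iota$ are equicontinuous. Since $\chi_n=(\chi_n+d_n)-d_n$, so is $\{\chi_n\}$. For the last assertion take $G_0=G$. ∎

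## 4. A combinatorial lemma

To treat a general compact set we shall explore it by small steps, and answer each step by a small perturbation of larger order. All the accumulated perturbations must stay in one compact subset of $H$. This section shows that a sum of finitely many copies of the compact set is large enough.

Put $m_0=1$ and $m_{n+1}=(n+1)!\,m_n$. We shall use:

**(4.1)** *If $d\in X$, $n\ge1$ and $m_{n+1}d\ne0$, then $d(m_nG)$ is $1/n$-dense.*

Indeed, this subgroup is not killed by $(n+1)!$, so it has more than $n+1$ elements.

Fix a metrizable compact set $K\subseteq H$ that contains $0$ and an unbounded null sequence $(\delta_n)$. Fix $x_0\in K$.

Consider the tree of finite sequences $v=(x_0,x_1,\dots,x_l)$ in $K$, with root $o=(x_0)$. Write $x_v$ for the last term of $v$. For $v\neq o$ write $v^-$ for its parent and put $e_v=x_v-x_{v^-}$.

A *gauge* is a subtree $\mathcal G$, containing $o$ and closed under parents, such that for each $v\in\mathcal G$ the set
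$$W_v=\{x\in K:v^\frown x\in\mathcal G\}$$
is a neighbourhood of $x_v$ in $K$. The intersection of two gauges is a gauge.

A set $A\subseteq\mathcal G\setminus\{o\}$ is *served on $\mathcal G$* if there are non-empty sets $Y_v\subseteq K$, for $v\in\mathcal G$, with the following properties.

**(Y1)** $Y_{v^-}\subseteq Y_v$.

**(Y2)** Suppose that $v$ has a child $w\in A$ with $m_ne_w\ne0$, and that $y\in Y_v$. Then every neighbourhood of $y$ contains a point $y'$ such that $m_{n+1}(y'-y)\ne0$ and $y'\in Y_{w'}$ for *all* children $w'\in A$ of $v$.

Being served is preserved on passing to a subset or restricting to a smaller gauge.

Call a set $A$ of non-root sequences *tame* if, for some gauge $\mathcal G$ and some $k$, the set $\{v\in A\cap\mathcal G:m_ke_v\ne0\}$ is a finite union of sets served on $\mathcal G$. Finite unions of tame sets are tame.

**Lemma 5.** *The set of all non-root sequences is tame.*

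*Proof.* **Derivatives.** For closed $C\subseteq K$, let $\partial_nC$ be the set of points of $C$ at which the map $x\mapsto m_nx$, restricted to $C$, is not locally constant. This set is closed. For ordinals $\alpha,\beta$ define closed sets recursively by
$$K(\alpha,\beta,n)=K\cap\bigcap_{\alpha'<\alpha}\partial_nK(\alpha',\beta,n)\cap\bigcap_{\beta'<\beta,\ n'\ge0}K(\alpha,\beta',n').$$
They decrease in $\alpha$ and in $\beta$. So they are eventually constant when one parameter, or both, becomes large. We allow $\infty$ as a parameter, meaning this eventual value.

Put $\infty+1=\infty$. Write $\gamma\prec\gamma'$ if $\gamma<\gamma'$ or $\gamma=\gamma'=\infty$. Replacing each $\infty$ by sufficiently large ordinals, we obtain for all parameters
$$K(\alpha,\beta,n)\subseteq\partial_nK(\alpha',\beta,n)\ \ (\alpha'\prec\alpha),\qquad K(\alpha,\beta,n)\subseteq K(\alpha,\beta',n')\ \ (\beta'\prec\beta).\tag{4.2}$$
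In particular $K(\alpha,\infty,n)$ does not depend on $n$. We also need:

**(4.3)** *If $\alpha,\beta$ are ordinals and $x\in K\setminus K(\alpha,\beta,n)$, then $x\notin\partial_{n'}K(\alpha',\beta',n')$ for some $\alpha'<\alpha$ and some $(\beta',n')$ such that either $\beta'<\beta$ or $(\beta',n')=(\beta,n)$.*

To see this, choose such a pair $(\beta',n')$ with $x\notin K(\alpha,\beta',n')$ and $\beta'$ minimal, and apply the recursive definition.

**Types.** Say that $A$ has *type $(\alpha,\beta)$* if on some gauge $\mathcal G$ there are functions $a\le\alpha$ and $b\le\beta$, whose values are ordinals or $\infty$, and a function $N$ with non-negative integer values, such that for all $v\in\mathcal G\setminus\{o\}$:

* $a(v)\le a(v^-)$, and $a(v)\prec a(v^-)$ if $v\in A$;
* either $b(v)\prec b(v^-)$ or $(b(v),N(v))=(b(v^-),N(v^-))$;
* if $v\in A$ and $b(v^-)\ne\infty$, then $m_{N(v^-)}e_v=0$.

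Every set has type $(\infty,\infty)$. We prove by lexicographic induction on $(\alpha,\beta)$ that every set of type $(\alpha,\beta)$ is tame. We may assume $A\subseteq\mathcal G$.

**Case 1: $x_0\in K(\alpha,\beta',n)$ for all $\beta'\prec\beta$ and all $n$.**

Call $v$ *initial* if $b(v)=\beta\ne\infty$. Ancestors of initial nodes are initial, and $N$ is constant on the initial nodes. Let $A^0$ be the set of elements of $A$ with an initial parent. Then one integer $m_k$ kills $e_v$ for all $v\in A^0$.

Let $A^1$ be the set of elements of $A$ with no proper ancestor in $A$. To serve $A^1$, put $Y_v=K$ if $v$ or one of its ancestors is in $A$, and $Y_v=\{0\}$ otherwise. In (Y2), take $y'=\delta_j$ with $j$ large.

It remains to serve $A^2=A\setminus(A^0\cup A^1)$. Put $Y_v=\{x_0\}$ if $v$ is initial. Otherwise put
$$Y_v=K\big(\min\{a(v)+1,\alpha\},\,b(v),\,N(v)\big).$$
All these sets contain $x_0$, and (4.2) gives (Y1).

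Suppose that $v$ has a child $w\in A^2$ with $m_ne_w\ne0$. Then $v$ is not initial. Also $a(v)\prec\alpha$, because $v$ or one of its ancestors is in $A$. If $b(v)\neq\infty$, then $N(v)>n$, and we put $N'=N(v)$. If $b(v)=\infty$, put $N'=n+1$. In both cases $N'\geq n+1$ and
$$Y_v=K(a(v)+1,b(v),N')\subseteq\partial_{N'}K(a(v),b(v),N').$$
Every child $w'\in A$ of $v$ satisfies $a(w')+1\le a(v)$. Hence $K(a(v),b(v),N')\subseteq Y_{w'}$ by (4.2). The definition of $\partial_{N'}$ now gives (Y2).

**Case 2: otherwise.**

There are ordinals $\alpha_0\le\alpha$ and $\beta_0<\beta$, and an integer $n_0$, such that $x_0\notin K(\alpha_0,\beta_0,n_0)$. We construct a gauge $\mathcal G'$ and functions $a',b',N'$ on it with
$$x_v\notin\partial_{N'(v)}C_v,\qquad\text{where }C_v=K(a'(v),b'(v),N'(v)).$$
At the root use (4.3). This gives $a'(o)<\alpha_0$ and $b'(o)\le\beta_0$.

Given $v$, choose a neighbourhood $W_v$ of $x_v$ that misses $\partial_{N'(v)}C_v$ and satisfies $m_{N'(v)}(x-x_v)=0$ for all $x\in W_v\cap C_v$. Consider $w=v^\frown x$ with $x\in W_v$.

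If $m_{N'(v)}e_w=0$, give $w$ the same triple as $v$. Otherwise call $w$ *high*. In that case $x\notin C_v$, and (4.3) supplies a triple for $w$ with $a'(w)<a'(v)$.

On $\mathcal G\cap\mathcal G'$, the high elements of $A$ have type $(a'(o),\beta)$, witnessed by $(a',b,N)$. The other elements of $A$ have type $(\alpha,\beta_0)$, witnessed by $(a,b',N')$. Both types are smaller than $(\alpha,\beta)$. So both sets are tame, and hence so is $A$. ∎

## 5. Proof of Theorem C

Let $K\subseteq H$ be compact and metrizable. Adding $0$ and an unbounded null sequence preserves these properties, so we may assume that §4 applies. By compactness it suffices to show that each $x_0\in K$ has an equicontinuous neighbourhood in $K$.

By Lemma 5 there are a gauge $\mathcal G$, an integer $k\ge1$, and served sets $A_1,\dots,A_r$ whose union is $\{v\in\mathcal G\setminus\{o\}:m_ke_v\ne0\}$. Let $(Y^i_v)$ serve $A_i$, and put $\mathbf Y_v=\prod_iY_v^i\subseteq K^r$. Fix a metric on $K$, and use the maximum metric on its powers.

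### The data

We build a rooted tree $\mathcal T$ with finite levels. Write $|s|$ for the depth of a node $s$, and $[s]$ for the set consisting of $s$ and its descendants.

Each node carries $v_s\in\mathcal G$ and $y_s,z_s\in K^r$. Put
$$x_s=x_{v_s},\qquad \zeta_s=\sum_{i=1}^r(y^i_s+z^i_s),\qquad d_s=\zeta_s-\zeta_{s^-},\qquad \chi^\iota_s=\iota x_s+\zeta_s\quad(\iota=0,1).$$
A node of even depth will satisfy $y_s,z_s\in\mathbf Y_{v_s}$. It also carries a compact neighbourhood $C_s\subseteq W_{v_s}$ of $x_s$ in $K$.

The non-root nodes $s_1,s_2,\dots$ are created one at a time, level by level, so $|s_j|\le j$. Along the way we choose elements $g_k,g_{k+1},\dots$ of $G$. For $s=s_j$ we require the following.

**(I)** Let $F_j$ consist of $x_s$ and of all $x_{s'}$ and $\zeta_{s'}$ for earlier nodes $s'$, including the root. For every $n\le j$ and $h\in m_nG$ there is $g\in m_nG$ with $p_{F_j}(g)\le2^{-j}$ and $\|d_s(g)-d_s(h)\|\le2^{-j}$.

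**(II)** If $k\le n\le|s|$ and $m_{n+1}d_s=0$, then $m_n(x_s-x_{s^-})=0$.

**(III)** The point $(x_s,y_s,z_s)$ is within $2^{-|s|}$ of $(x_{s^-},y_{s^-},z_{s^-})$. Moreover $\|d_s(g_t)\|\le2^{-|s|}$ for every $g_t$ already chosen.

**(IV)** If $|s|$ is even, every $x\in C_s$ is within $2^{-|s|-2}$ of $x_s$. Moreover $\|(x-x_s)(g_t)\|\le2^{-|s|-2}$ for every such $x$ and every $g_t$ already chosen.

By Lemma 3, once $x_s$ is fixed, (I) holds whenever $d_s$ is close enough to $0$. So (I), and the conditions on $y_s,z_s,d_s$ in (III), hold whenever the change in $(y,z)$ is small enough.

For $n\ge k$, call $s$ *$n$-free* if $|s|>n$ and $m_{n+1}d_s\ne0$. An *$n$-target* is a finite sum $u=\sum t_s1_{[s]}$ over $n$-free nodes, with $t_s\in\mathbb T$. Equivalently, $u$ vanishes at the root and $u(s)=u(s^-)$ except at finitely many $n$-free nodes.

**Claim.** *Suppose that finitely many nodes have been created, subject to (I) and (II). For every $n$-target $u$ and each $\iota$ there is $h\in m_nG$ with $\|\chi_s^\iota(h)-u(s)\|\le3/n$ at all these nodes.*

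*Proof.* Start with $h=0$, which is exact at depths at most $n$. Treat the remaining nodes in order. Suppose that the error is at most $\eta$ at all nodes before $s=s_j$, where $\eta\ge1/n$. We add to $h$ an element $g\in m_nG$ with $p_{F_j}(g)\le2^{-j}$. This changes each earlier error by at most $2\cdot2^{-j}$.

If $s$ is $n$-free, then by (4.1) and (I) we can take $d_s(g)$ within $1/n+2^{-j}$ of $u(s)-\chi^\iota_s(h)$. Since $\chi^\iota_s=d_s+\iota x_s+\zeta_{s^-}$, the new error at $s$ is at most $1/n+3\cdot2^{-j}$.

If $s$ is not $n$-free, then $u(s)=u(s^-)$. By (II), $\chi^\iota_s-\chi^\iota_{s^-}=d_s$ on $m_nG$. By (I) we can arrange $\|d_s(h+g)\|\le2^{-j}$. The new error at $s$ is at most $\eta+3\cdot2^{-j}$.

So the final error is at most $1/n+3\sum_{j>n}2^{-j}\le3/n$. ∎

### The construction

Start with a single path of depth $2k$. All its nodes have $v_s=o$ and the same $y_s=z_s\in\mathbf Y_o$. Choose their neighbourhoods to satisfy (IV). Let $C$ be the neighbourhood at depth $2k$.

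A *task* is a triple $(n,\iota,u)$, where $n\geq k$, $\iota\in\{0,1\}$, and $u$ is an $n$-target with coefficients in $\mathbb Q/\mathbb Z$.

At stage $t\ge k$ the tree has been built to depth $2t$. We treat one task $(n,\iota,u)$ such that $n\le2t$ and $u$ is a sum over existing nodes. Only countably many tasks become available at each stage, and they stay available. So we can arrange that every task is eventually treated. A stage has three steps.

**Step 1.** Give each node $s$ of depth $2t$ a child $s^0$ with the same $v,y,z$.

For each $i$ such that $v_s$ has a child $w\in A_i$ with $m_ne_w\ne0$, also give $s$ children $s^{i,1},\dots,s^{i,n}$. Each has the data of $s$, except that $y^i_s$ is replaced by a sufficiently close point supplied by (Y2). These children are $n$-free. Their $y$-vectors lie in $\mathbf Y_w$ for every child $w\in A_i$ of $v_s$. Condition (II) is trivial in this step.

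**Step 2.** Apply the Claim to the $n$-target
$$u+\sum_{s,i,l}\frac ln\,1_{[s^{i,l}]},$$
and call the resulting element $g_t$.

**Step 3.** Let $|s|=2t$. For each $x\in C_s$, choose a compact neighbourhood $C(x)\subseteq W_{v_s{}^\frown x}$ of $x$ that satisfies (IV) for depth $2t+2$. Finitely many of these neighbourhoods cover $C_s$. For each of the corresponding points $x$, create a node $s'$ of depth $2t+2$ with
$$v_{s'}=w:=v_s{}^\frown x,\qquad C_{s'}=C(x).$$

If $m_ne_w=0$, its parent is $s^0$. Otherwise $w\in A_i$ for some $i$. In that case its parent is a node $s^{i,l}$ with
$$\|l/n+\iota e_w(g_t)\|\le1/n.\tag{5.1}$$
Let $y_{s'}$ be the $y$-vector of the parent. It lies in $\mathbf Y_w$.

If $m_ke_w=0$, put $z_{s'}=z_s$. Otherwise $w\in A_i$ for some $i$. Let $n'\le2t+2$ be maximal with $m_{n'}e_w\ne0$. Obtain $z_{s'}$ from $z_s$ by moving its $i$-th coordinate by a sufficiently small amount, using (Y2) with $n'$. Then $z_{s'}\in\mathbf Y_w$ and $m_{n'+1}d_{s'}\ne0$. In both cases (II) holds. The condition on $x_{s'}$ in (III) follows from (IV) for $s$.

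This completes the stage.

### Verification

Let $S$ be the set of nodes of even depth, and fix $\iota$. The family $(\chi_s^\iota)_{s\in S}$ lies in a sum of $2r+1$ copies of $K$, which is a compact subset of $H$. We check the hypotheses of Lemma 2.

Given $\varepsilon$, take $n\ge k$ with $6/n\le\varepsilon$. Let $\mathcal R$ be the ring generated by the sets $[s]\cap S$ with $s$ $n$-free. Any two of these sets are nested or disjoint. So the $\mathcal R$-step functions are exactly the restrictions to $S$ of $n$-targets.

*Condition (a).* Suppose that the task $(n,\iota,u)$ was treated at stage $t$. At nodes of depth at most $2t$, the function $s\mapsto\chi^\iota_s(g_t)$ is within $3/n$ of $u$. For a node $s'$ created in Step 3 of that stage,
$$\chi^\iota_{s'}(g_t)=\chi^\iota_{(s')^-}(g_t)+\iota e_w(g_t)+d_{s'}(g_t).$$
The sum of the first two terms on the right is within $4/n$ of $u(s')$. This follows from Step 2 and (5.1) if the parent is $s^{i,l}$. If the parent is $s^0$, it follows from $e_w(g_t)=0$, which holds because $g_t\in m_nG$.

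By (III) and (IV), the last term and all later changes along any branch total at most $2^{-2t}\le1/n$. Also $u$ is constant on $[s']$. So the error is at most $5/n$ throughout $S$. Every $n$-target is within $1/n$ of one with rational coefficients, and (a) follows.

*Condition (b).* For $g\in G$ put $\tilde g(s)=\chi^\iota_s(g)$ on all of $\mathcal T$. This is a continuous function on the compact space $K^{2r+1}$, evaluated at $(x_s,y_s,z_s)$. By (III), the oscillation of $\tilde g$ on $[s]$ tends to $0$ uniformly as $|s|\to\infty$.

In particular, the differences $\chi^\iota_s-\chi^\iota_{s^-}$ form a null sequence in $H$. It is equicontinuous by Proposition 4. By (II), the differences with $|s|>n$ and $s$ not $n$-free are killed by $m_{n+1}$. By (2.1), these differences all vanish on a neighbourhood $U$ of $0$. Shrink $U$ so that $\|\tilde g(s)\|\le\varepsilon/2$ for $g\in U$ and $|s|\le n$.

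Given $g\in U$, choose $q>n$ such that $\tilde g$ oscillates by at most $\varepsilon/2$ on each $[s]$ with $|s|=q$. Let $s|q$ denote the node at depth $\min\{q,|s|\}$ on the path to $s$. Then
$$u(s)=\tilde g(s|q)-\tilde g(s|n)$$
is an $n$-target within $\varepsilon$ of $\tilde g$. This proves (b).

By Lemmas 1 and 2, both sets $\{\chi^0_s:s\in S\}$ and $\{\chi^1_s:s\in S\}$ are equicontinuous. Hence so is $\{x_s:s\in S\}$. For every $t\ge k$, the sets $C_s$ with $|s|=2t$ cover $C$. By (IV), $C$ lies in the closure of $\{x_s:s\in S\}$. Thus $C$ is an equicontinuous neighbourhood of $x_0$ in $K$. ∎

## 6. Proofs of Theorems A and B

The first two paragraphs apply to every lqc group.

**Sufficiency of (Q).** Let $\tau_g$ be the topology of uniform convergence on all compact subsets of $H$. Every compatible lqc topology is coarser than $\tau_g$. Every element of $Q(K)$, with $K\subseteq H$ compact, is $\tau_g$-continuous. Conversely, a $\tau_g$-continuous character maps some set $\{p_K\le1/(4n)\}$ into $\mathbb T_+$, so it lies in $Q(K\cup2K\cup\dots\cup nK)$. Thus (Q) holds exactly when $\tau_g$ is compatible, and then $\tau_g$ is the Mackey topology.

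**Sufficiency of (F).** Let $\tau_c$ be the topology of uniform convergence on the finite subsets and compact subgroups of $H$. Every compact subgroup $\Lambda\subseteq H$ is admissible, since a $p_\Lambda$-continuous character vanishes on the annihilator of $\Lambda$ and therefore belongs to $\Lambda$. The compact subgroups form a directed family, so $\tau_c$ is compatible by Lemma 1. Now assume (F), and let $K$ be compact and equicontinuous for some compatible lqc topology. Choose $m$ and a finite $F\subseteq K$ with $mF=mK$. Put $L=\{\chi\in K-F:m\chi=0\}$, so that $K\subseteq F+L$. By (2.1), applied to that topology, $L$ lies in a compact subgroup of $H$. So $K$ is $\tau_c$-equicontinuous, and $\tau_c$ is the Mackey topology.

We also need an observation.

**(6.1)** *Let $L$ be a metrizable compact subset of a Hausdorff abelian group, with $mL$ infinite for all $m\ge1$. Then $L-\xi$ contains an unbounded null sequence for some $\xi\in L$.*

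Otherwise every point of $L$ has a neighbourhood in $L$ on which multiplication by some $n!$ is constant. Compactness would then make some $mL$ finite.

**Proof of Theorem A.** If $G$ is separable, restriction to a countable dense subset embeds each compact subset of $H$ in a countable power of $\mathbb T$. So these sets are metrizable.

Suppose that the Mackey topology $\mu$ exists and (F) fails. By (6.1), $H$ contains an unbounded null sequence. Theorem C, applied to $(G,\mu)$, shows that all compact subsets of $H$ are $\mu$-equicontinuous. So $\mu=\tau_g$, and (Q) holds. The remaining assertions were proved above. ∎

**Proof of Theorem B.** Let $(U_n)$ be a decreasing base at $0$, and put $K_n=\{\chi\in X:\chi(U_n)\subseteq\mathbb T_+\}$. These compact equicontinuous sets increase and cover $H$. Every equicontinuous set lies in one of them.

If $G$ is g-barrelled, its topology is $\tau_g$, so it is Mackey. If $\Lambda\subseteq H$ is a compact subgroup, Baire's theorem shows that finitely many translates of some $\Lambda\cap K_n$ cover $\Lambda$. So $\Lambda$ is equicontinuous. Under (F) the topology of $G$ is therefore $\tau_c$, and $G$ is Mackey.

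For the converse we first show:

**(6.2)** *Every sequence $(\xi_j)$ with compact closure in $H$ has a subsequence whose cluster points all lie in one $K_n$.*

Suppose not. Then every subsequence has a cluster point outside any given $K_n$, and this point has a closed neighbourhood missing $K_n$. So there are infinite sets $M_1\supseteq M_2\supseteq\cdots$ such that the closure of $\{\xi_j:j\in M_n\}$ misses $K_n$. These closures have a common point in $H$. This contradicts $H=\bigcup K_n$.

Now suppose that $G$ is Mackey, fails (F), and is not g-barrelled. Take a compact set $K\subseteq H$ and points $\chi_n\in K\setminus K_n$. No subsequence of $(\chi_n)$ is equicontinuous. Take also a compact set $L\subseteq H$ with every $mL$ infinite.

Choose a countable subgroup $G_0\le G$ such that every $(mL)|_{G_0}$ is infinite. The sets $K|_{G_0}$ and $L|_{G_0}$ are compact and metrizable. By (6.1) there are $\delta_n\in L-L$ that tend to $0$ on $G_0$ and satisfy $n!\,\delta_n|_{G_0}\ne0$. After passing to a subsequence, $\chi_n-\chi\to0$ on $G_0$ for some $\chi\in K$.

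By (6.2) we may pass to further subsequences of $(\delta_n)$ and $(\chi_n-\chi)$ with equicontinuous sets of cluster points. Proposition 4 then shows that $\{\chi_n-\chi\}$ is equicontinuous, a contradiction. ∎

## 7. Consequences and sharpness

**Proof of Corollary D.**

(1) A group of finite exponent satisfies (F). Let $G$ be countable of infinite exponent. Then $X$ is metrizable, and $H$ is dense in $X$ and has infinite exponent. If $n!$ killed a neighbourhood of $0$ in the precompact group $H$, then $n!H$ would be finite, which is impossible. So $H$ contains an unbounded null sequence, and (F) fails.

We show that (Q) forces $H=X$. Given $\varphi\in X$, put $\psi_0=0$. Choose $\psi_n\in H$ converging to $\varphi$ so fast that
$$K=\{0\}\cup\{j(\psi_n-\psi_{n-1}):n\ge1,\ 1\le j\le2^n\}$$
is compact. If $p_K(g)\le1/4$, then $\|(\psi_n-\psi_{n-1})(g)\|\le2^{-n}/4$ for all $n$, so $\varphi(g)\in\mathbb T_+$. Thus $\varphi\in Q(K)\subseteq H$.

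Conversely, if $H=X$, the Mackey topology is discrete. This proves the first two assertions. If $G$ is metrizable and $H=X$, then $X$ is equicontinuous by the Baire argument above, so $G$ is discrete. This proves the third.

(2) Let $B=\bigoplus_{\mathbb N}\mathbb Z/2$ have the topology induced from the product. Both $B$ and the discrete group $\mathbb Z$ are Mackey, by Theorem B. The product $\mathbb Z\times B$ has no Mackey topology by (1). It contains $B$ as an open subgroup.

(3) We may assume $E\ne0$. The map $f\mapsto f\bmod1$ identifies $E'$ with $H$ as a group [Ba, §2]. A line in $E'$ contains an unbounded null sequence, so (F) fails.

Let $K\subseteq H$ be compact and $x\in E$. The map $f\mapsto f(x)$ is continuous from $K$ to $\mathbb R$ with its Bohr topology. By Glicksberg's theorem [Gl], Bohr-compact subsets of $\mathbb R$ are compact, so the two topologies agree on them. Hence $K$ is weak\* compact.

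For a balanced set $K$ we have $p_K(x)=\min\{1/2,\sup_{f\in K}|f(x)|\}$. So $\tau_g$ is the locally convex topology of uniform convergence on weak\* compact sets. The assertion now follows from Theorem A and the Mackey–Arens theorem.

(4) If $E$ is barrelled, weak\* compact sets are equicontinuous. So $E$ is g-barrelled, and hence a Mackey group.

Suppose $E$ is metrizable and not barrelled, with decreasing base $(U_n)$ at $0$. There is a weak\* bounded sequence $(h_n)$ with $\sup_{U_n}|h_n|>n$. Then $f_n=h_n/n$ is weak\* null and not equicontinuous.

The set $\{tf_n:|t|\le1,\ n\ge1\}$ is compact and metrizable. If a Mackey group topology existed, this set would be equicontinuous for it by Theorem C. Then $\sum a_nf_n\in E'$ for every $(a_n)\in\ell_1$. The sums with $\sum|a_n|\le1$ form an absolutely convex weak\* compact set. Since a metrizable locally convex space carries its Mackey–Arens topology, this set is equicontinuous on $E$. It contains every $f_n$, a contradiction. ∎

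**Example.** *There is a Mackey group that satisfies neither (Q) nor (F), and so is not g-barrelled.*

Let $\kappa=\mathfrak c^+$ and $B=\bigoplus_\kappa\mathbb Z/2$. Take as a base at $0$ the subgroups $\{b:b|_J=0\}$, where $J\subseteq\kappa$ and $|J|\le\mathfrak c$. The dual $H_0$ of $B$ consists of the elements of $(\mathbb Z/2)^\kappa$ with support of size at most $\mathfrak c$.

Put $G=\mathbb Z\times B$, so that $H=\mathbb T\times H_0$. The factor $\mathbb T$ violates (F). The coordinate characters of $B$, together with $0$, form a compact set whose hull is $(\mathbb Z/2)^\kappa$. This violates (Q).

Every compact subgroup $\Lambda\subseteq H_0$ is supported on at most $\mathfrak c$ coordinates. Otherwise there are $\kappa$ coordinates whose restrictions to $\Lambda$ are non-zero and either all equal or linearly independent. By compactness, some element of $\Lambda$ would be non-zero at all of them.

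Let $L\subseteq H$ be equicontinuous for a compatible lqc topology. By (2.1), each slice $\{h:(t,h)\in L\}$ lies in a compact subgroup of $H_0$. There are only $\mathfrak c$ slices. Hence $L\subseteq\mathbb T\times(\mathbb Z/2)^J$ for some $J$ with $|J|\le\mathfrak c$. So $L$ is equicontinuous on $G$, and $G$ is Mackey.

## References

[AB] L. Außenhofer, D. de la Barrera, *Linear topologies on $\mathbb Z$ are not Mackey topologies*, J. Pure Appl. Algebra 216 (2012), 1340–1347.

[ABDM] L. Außenhofer, D. de la Barrera Mayoral, D. Dikranjan, E. Martín-Peinador, *"Varopoulos paradigm": Mackey property vs. metrizability in topological groups*, arXiv:1603.03892.

[AD] L. Außenhofer, D. Dikranjan, *Mackey groups and Mackey topologies*, Dissertationes Math. 567 (2021).

[Au] L. Außenhofer, *On the non-existence of the Mackey topology for locally quasi-convex groups*, Forum Math. 30 (2018).

[Ba] W. Banaszczyk, *Additive Subgroups of Topological Vector Spaces*, Lecture Notes in Math. 1466, Springer, 1991.

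[BTV] F. G. Bonales, F. J. Trigos-Arrieta, R. Vera Mendoza, *A Mackey–Arens theorem for topological Abelian groups*, Bol. Soc. Mat. Mexicana (3) 9 (2003).

[CMT] M. J. Chasco, E. Martín-Peinador, V. Tarieladze, *On Mackey topology for groups*, Studia Math. 132 (1999), 257–284.

[DL] D. Dikranjan, G. Lukács, *Quasi-convex sequences in the circle and the 3-adic integers*, arXiv preprint, 2008.

[DMT] D. Dikranjan, E. Martín-Peinador, V. Tarieladze, *Group valued null sequences and metrizable non-Mackey groups*, Forum Math. 26 (2014), 723–757.

[G1] S. Gabriyelyan, *A locally quasi-convex abelian group without Mackey topology*, arXiv:1708.06107.

[G2] S. Gabriyelyan, *On the Mackey problem for free abelian topological groups*, arXiv:1804.00303.

[G3] S. Gabriyelyan, *A characterization of barrelledness of $C_p(X)$*, J. Math. Anal. Appl. 439 (2016), 364–369.

[G4] S. Gabriyelyan, *Compatible group topologies on a locally quasi-convex abelian group and the Mackey group problem*, arXiv:2204.04389.

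[Gl] I. Glicksberg, *Uniform boundedness for groups*, Canad. J. Math. 14 (1962), 269–276.

[Kau] R. Kaufman, *A functional method for linear sets*, Israel J. Math. 5 (1967), 185–187.

[Kaz] D. Kazhdan, *On $\varepsilon$-representations*, Israel J. Math. 43 (1982), 315–323.

[Va] N. Th. Varopoulos, *Groups of continuous functions in harmonic analysis*, Acta Math. 125 (1970).
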